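\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\title[]{Almost Alfv\'enic Steady Reconnection in 2D Inertial Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the rate of magnetic reconnection in the two-fluid equations of planar inertial magnetohydrodynamics as the electron skin depth $d$ tends to zero. We construct exact steady solutions in the unit disk with a single magnetic X-point, with velocity, magnetic field and energy bounded uniformly in $d$, and with reconnection rate $d^{o(1)}$. Thus no positive power of the skin depth bounds the rate of collisionless reconnection. The equations contain no resistivity and no viscosity. We also find explicit current-vortex sheets in the plane that solve the equations for every $d$ and reconnect at a rate independent of $d$.
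\end{abstract}
\maketitle

\section{Introduction}
Electron inertia is invoked in the theory of magnetic reconnection in order to explain its speed. The skin depth $d$ is minute compared to the size of the system, and the question is whether an effect confined to that scale can reconnect macroscopic flux in about one Alfv\'en time \cite{cls}. We consider the equations
\begin{equation}\label{imhd}
\left\{
\begin{aligned}
\pa_tF+\{\psi,F\}+d^2\{\phi,\omega\}&=0,\\
\pa_t\omega+\{\psi,\omega\}+d^{-2}\{\phi,F\}&=0,
\end{aligned}\right.
\qquad F=\phi-d^2\Delta\phi,\quad \omega=\Delta\psi .
\end{equation}
Here $z=(x,y)$, $\na^\perp=(-\pa_y,\pa_x)$ and $\{f,g\}=\na^\perp f\cdot\na g$. The velocity is $u=\na^\perp\psi$, the magnetic field is $B=\na^\perp\phi$, and the energy density is
\[
\mathfrak e=|u|^2+|B|^2+d^2\omega^2+d^2(\Delta\phi)^2 .
\]
This is the model of \cite{spk}, \cite{caf} with ion sound Larmor radius equal to $d$. In units of the skin depth it is the right-handed screened system of Constantin and Hu \cite{chu}, who proved global well-posedness and topology change by merger. Boubendir, Constantin, Grayer and Hu \cite{bcgh} obtained the ideal limit in the Yudovich class and computed examples of reconnection. Choi \cite{choi} proved instability for a related model. These works keep $d$ fixed and do not address the rate as $d\to0$. For \eqref{imhd}, the evidence that the rate is high comes from simulations and formal matching \cite{hhm}.

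The classical formulation of the rate problem is a steady one. Plasma flows through a region of unit size, the fields $u$ and $B$ are time independent and of order one, and $B$ has an X-point. The rate is the constant out-of-plane electric field $E$, which is the flux that passes through the X-point in unit time. A Sweet--Parker layer of width $d$ gives $E\sim d$. Petschek \cite{pet} proposed that a microscopic non-ideal region with attached standing waves allows $E$ to be nearly of order one. Ideal outer flows of this kind were found in \cite{son}, \cite{ya}, \cite{sp}. The difficulty is to join such a flow to a solution in the non-ideal region \cite{vas}, and this has been treated formally or numerically. The exact resistive solutions of \cite{ch} reach high rates through a pile-up of field, which becomes unbounded in the ideal limit. We know of no earlier rigorous construction with bounded fields and a nearly Alfv\'enic rate.

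In this paper we give one. For every $\kappa>0$ and all small $d$ we obtain steady solutions of \eqref{imhd} in the unit disk with $E=d^\kappa$, with a single X-point, and with fields and energy bounded independently of $d$. They solve the full equations at all scales, including at the X-point. The result is stated in Section \ref{sec:main}, where it is reduced to an a priori estimate. That estimate is proved in Section \ref{sec:est}.

In Section \ref{sec:sheet} we reach a rate independent of $d$, with bounded fields, in the larger class of current-vortex sheets. For these, $\mathfrak e$ is not locally integrable. We do not settle whether such a rate is possible with bounded energy. As in the classical theories, the incoming fields are part of the construction, and we make no claim about stability.

\section{The steady active scalar system}\label{sec:sys}
Let
\[
f_\pm=\phi\pm\psi,\qquad q_\pm=-\Delta f_\mp,\qquad \sigma_\pm=F\pm d^2\omega=\phi+d^2q_\pm .
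\]
Then \eqref{imhd} reads $\pa_t\sigma_\pm\pm\{f_\pm,\sigma_\pm\}=0$. If $\phi$ and $\psi$ do not depend on time, the pair $(\phi-Et,\psi)$ solves \eqref{imhd} precisely when
\begin{equation}\label{steady}
\{f_\pm,\sigma_\pm\}=\pm E .
\end{equation}
The bracket is understood as $\dv(\sigma_\pm\na^\perp f_\pm)$. Suppose that $E>0$ and that $\phi$ has the sign of $xy$. For $c<0$, the field line $\phi-Et=c$ lies in the second and fourth quadrants until $t=|c|/E$. It then breaks at the origin and rejoins in the first and third quadrants.

We derive some identities for solutions $f_\pm\in W^{2,8}_{loc}$, allowing $E$ to be a smooth function. Set
\[
J=d^{-2}(E-\{\psi,\phi\}),\qquad D=\{f_+,f_-\},\qquad U_\pm=\{f_\pm,\na f_\mp\}=(\na^2f_\mp)\na^\perp f_\pm .
\]
Thus $d^2J$ is the defect in the ideal Ohm's law, and
\begin{equation}\label{transport}
\{f_\pm,q_\pm\}=\pm J,\qquad D=2(E-d^2J).
\end{equation}
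With $Q=\{\pa_xf_+,\pa_xf_-\}+\{\pa_yf_+,\pa_yf_-\}$ and $P=\{\pa_xf_+,\pa_yf_-\}-\{\pa_yf_+,\pa_xf_-\}$, differentiation gives
\begin{equation}\label{divcurl}
\na D=U_+-U_-,\qquad \dv U_\pm=\pm(Q-J),\qquad \curl U_\pm=P
\end{equation}
in distributions. Hence $\Delta D=2(Q-J)$, that is,
\begin{equation}\label{Jeq}
(1-d^2\Delta)J=Q-\Delta E .
\end{equation}
As for vortex patches \cite{chemin}, \cite{bc}, the tangential derivatives $U_\pm$ will behave better than the full Hessians. We write
\[
|U|=|U_+|+|U_-|,\qquad H=|q_+|+|q_-|+|U|,\qquad k=\frac{\na f_+\cdot U_+}{|\na f_+|^2}.
\]

\begin{lemma}\label{lem:alg}
On a set where $|\na f_\pm|$ are bounded above and below, we have almost everywhere
\begin{align}
|Q|+|P|&\lesssim |q_+q_-D|+H|U|,\label{alg1}\\
|Q-k(q_+-q_-)|&\lesssim |q_+q_-D|+H\big(|\na D|+|U||\na\psi|\big).\label{alg2}
\end{align}
\end{lemma}
\begin{proof}
Let $n_\pm=\na f_\pm/|\na f_\pm|$ and $\Pi_\pm=n_\pm\otimes n_\pm$. Then $\na^2f_\mp=-q_\pm\Pi_\pm+M_\pm$, where $M_\pm$ is the unique traceless symmetric matrix with $M_\pm\na^\perp f_\pm=U_\pm$. By \eqref{divcurl},
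\[
|M_\pm|\lesssim|U|,\qquad |M_+-M_-|\lesssim|\na D|+|U||\na\psi|,\qquad |\Pi_+-\Pi_-|\lesssim|\na\psi| .
\]
Both $Q$ and $P$ are bilinear in $(\na^2f_+,\na^2f_-)$. Their values at $(\Pi_-,\Pi_+)$ are $(n_-\cdot n_+)\det(n_-,n_+)$ and $\det(n_-,n_+)^2$, which are $O(|D|)$. This gives \eqref{alg1}. The form $[\cdot,\cdot]$ defining $Q$ is antisymmetric, so
\[
Q=q_+q_-[\Pi_-,\Pi_+]+q_-[M_+,\Pi_-]-q_+[M_-,\Pi_+]+[M_--M_+,M_+].
\]
Since $[M_+,\Pi_+]=\det(M_+n_+,n_+)=-k$, we obtain \eqref{alg2}.
\end{proof}

\section{Reconnection at almost Alfv\'enic rates}\label{sec:main}
We call $(\phi,\psi)$ \emph{symmetric} if $\phi$ is odd in $y$, $\psi$ is even in $y$, and both change sign under a quarter turn. Such a pair is determined by its values in $\Sigma=\{|y|\le x\}$. Across the diagonals $\phi$ is even and $\psi$ is odd.

Fix $0<\alpha<1$ and put
\[
\lambda=1+\alpha,\qquad \gamma=\frac{1-\alpha}{1+\alpha},\qquad \mu=1-\gamma=\frac{2\alpha}{\lambda}\ge\alpha .
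\]
We use a homogeneous magnetostatic equilibrium, of the type studied in \cite{ls}. The function $\Phi=|z|^\lambda h(\vartheta)$ solves $-\Delta\Phi=\Phi^{-\gamma}$ if $h''+\lambda^2h+h^{-\gamma}=0$. The solution that starts at $h(0)=0$ and has maximum $h_*$ reaches it at the angle
\[
\int_0^1\Big(\lambda^2(1-t^2)+\tfrac2\mu h_*^{\mu-2}(1-t^\mu)\Big)^{-1/2}dt .
\]
This increases from $0$ to $\pi/(2\lambda)>\pi/4$ with $h_*$. We choose $h_*$ to make it $\pi/4$, and extend $\Phi$ so that $(\Phi,0)$ is symmetric. Then $\Phi\in C^1\cap W^{2,1}_{loc}$, and $\pa_y\Phi\sim|z|^\alpha$ in $\Sigma$. The first integral of the ODE is $\frac12|\na\Phi|^2+\frac1\mu|\Phi|^\mu=\frac12h'(0)^2|z|^{2\alpha}$. Consequently
\begin{equation}\label{U0}
U_0:=\{\Phi,\na\Phi\}=-\tfrac12h'(0)^2\,\na^\perp|z|^{2\alpha}
\end{equation}
is smooth away from the origin. The function $k_0=\na\Phi\cdot U_0/|\na\Phi|^2$ is continuous there and homogeneous of degree $\alpha-1$, and
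\begin{equation}\label{k0}
|k_0(x,0)|=\alpha\,\pa_y\Phi(x,0)/x,\qquad x>0.
\end{equation}

\begin{thm}\label{thm:main}
Let $0<\alpha<1$ and $\kappa>2\alpha$. For all sufficiently small $d$ and every constant $0\le E\le d^\kappa$, the system \eqref{steady} has a symmetric solution in the unit disk $\mathbb D$, belonging to $W^{2,p}(\mathbb D)$ for all $p<\infty$, with the following properties.
\begin{enumerate}
\item The field $B$ vanishes only at the origin, and $\phi$ has the sign of $xy$.
\item As $d\to0$, uniformly in $E$,
\[
\|u\|_{L^\infty}+\|B-\na^\perp\Phi\|_{L^\infty}+d\|\omega\|_{L^2}+d\|\Delta\phi\|_{L^2}\to0 .
\]
\item The flux is carried by the plasma, in the sense that $\|E-u\cdot\na\phi\|_{L^1}\le d^2$.
\end{enumerate}
\end{thm}

\begin{cor}
For small $d$ there are solutions of \eqref{steady} in $\mathbb D$ with property \textup{(1)}, with $|u|+|B|\le1$ and $\int_{\mathbb D}\mathfrak e\le1$, and with rate $E=d^{o(1)}$.
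\end{cor}
\begin{proof}
Take $\alpha=\frac1{4j}$ and $\kappa=\frac3{4j}$. Multiplying $(\phi,\psi)$ by a small constant $c_j$ gives the required bounds. The rate becomes $c_j^2d^\kappa\ge d^{1/j}$ for small $d$. Let $j\to\infty$ slowly as $d\to0$.
\end{proof}

\begin{rem}
Testing \eqref{steady} with a bump function of width $\ell\in[d,1]$ gives $|E|\le C\ell^{-2}\int_{|z|<\ell}\mathfrak e$. With $\ell=1$, this shows that the exponent in the corollary is optimal. With $\ell=d$, the right-hand side is $O(d^{2\alpha})$ for the solutions we construct, which explains the threshold $2\alpha$.
\end{rem}

The proof is a degree argument in units of the skin depth. To first order, $\psi$ is proportional to the travel time along field lines. It is well known that this is singular on the separatrices \cite{pc}, \cite{bsd}. The perturbation is not a regular one, because the singular current of $\Phi$ splits into two Alfv\'en waves, carried by the curves $f_+=0$ and $f_-=0$. We attach the current to these unknown curves and measure the remainder in $L^1$ across them. The interaction of the two families is estimated in the spirit of Glimm \cite{glimm}. The remaining linear coupling is not small, but \eqref{k0} shows that it amplifies the remainder by at most an arbitrarily small power of $1/d$, relative to the background.

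\subsection{Notation and potential estimates}
Let $r=\max(|x|,|y|)$, let $\Gamma_\rho$ be the square contour $\{r=\rho\}$, and set
\[
m=m(r)=\begin{cases}r\log(e/r),&r\le1,\\ r^\alpha,&r\ge1,\end{cases}
\qquad G(s)=\frac{\sgn s}{(1+|s|)^\gamma}.
\]
We put $R=1/d$ and $\beta=\kappa-2\alpha$, and we may assume $\beta\le1$. Constants depend only on $\alpha$ and $\beta$, and on $p$ in $L^p$ bounds. The notation $a\lessapprox a'$ means $a\le C(\log R)^Ca'$. The $L^p$ norm on the unit disk centered at $z$ is $\|w\|_{p;z}$. Besides the $L^1$ norm $\|w\|_1$, we use
\[
\|w\|_{\infty,1}=\sup_r\int_{\Gamma_r}|w|,\qquad \|w\|_{1,\infty}=\int\sup_{\Gamma_r}|w|\,dr,
\]
with essential suprema. Thus $\|vw\|_1\le\|v\|_{\infty,1}\|w\|_{1,\infty}$. Let
\[
A_\ell w(z)=\ell^{-2}\int_{|z'-z|<\ell}|w|\,dz',\qquad I_\ell w(z)=\int_{|z'-z|<\ell}\frac{|w(z')|}{|z-z'|}\,dz'.
\]
A disk of radius $\ell$ meets $\Gamma_r$ in length $O(\ell)$. By Fubini's theorem, $A_\ell$ is bounded in each of the three norms, and
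\[
\|A_\ell w\|_\infty\lesssim\ell^{-1}\|w\|_{\infty,1},\qquad \|A_\ell w\|_{1,\infty}\lesssim\ell^{-1}\|w\|_1 .
\]
We have $I_\ell w\lesssim\sum\ell'A_{\ell'}w$, summed over $\ell'=2^{-j}\ell$, $j\ge0$. So $I_\ell$ has norm $O(\ell)$ in each of the three spaces. If $\ell\le1$ and $\|w\|_{L^4}\le R^C$, the terms with $\ell'$ below a high power of $1/R$ add up to at most $1/R$. Therefore
\begin{equation}\label{logs}
\|I_\ell w\|_\infty\lessapprox\|w\|_{\infty,1}+R^{-1},\qquad \|I_\ell w\|_{1,\infty}\lessapprox\|w\|_1+R^{-1}.
\end{equation}
Let $\varphi_\ell$ be a radial mollifier supported in $|z|<\ell$. The Newtonian kernel agrees with its mollification for $|z|\ge\ell$, so
\begin{equation}\label{newton}
|V-\varphi_\ell*V|\lesssim I_\ell(|\dv V|+|\curl V|),\qquad |\na w|\lesssim\ell^{-1}A_\ell w+I_\ell\Delta w .
\end{equation}
Suppose that the tangential derivative of $f$ on each side of every $\Gamma_r$ has modulus at least $cm$. For $r\gtrsim1$, the integral of $|f|^{-\gamma}$ over an arc of length $\ell$ is then $O((\ell/r)^\mu m)$. For $r\le1$ we use $|G|\le1$. We obtain
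\begin{equation}\label{kato}
I_\ell G(f)\lesssim(\ell/r)^\mu m,\qquad \ell\le r/2,
\end{equation}
and the same bound for $I_\ell|f|^{-\gamma}$ when $r\ge1$. Finally, the conformal map $z\mapsto z^2$ shows that the Dirichlet Green function of a right-angled sector with vertex at the origin obeys
\begin{equation}\label{green}
\|\mathcal G(z,\cdot)\|_{L^2(\Gamma_{r'})}\lesssim\sqrt{r'}\,\min(r/r',r'/r)^2 .
\end{equation}

\subsection{The equilibrium}
We first regularize the current of $\Phi$.
\begin{prop}\label{prop:eq}
There is a solution of $-\Delta\phi_0=G(\phi_0)$ in $\R^2$, with $(\phi_0,0)$ symmetric, and a constant $c_0>0$ such that
\[
c_0m\le\pa_y\phi_0\le|\na\phi_0|\lesssim m\ \text{ in }\Sigma,\qquad |\na(\phi_0-\Phi)|\lesssim r^{-\mu/2}m\ \text{ for }r\ge4 .
\]
\end{prop}
\begin{proof}
In the first quadrant, $(\Phi-1)_+$ is a subsolution and $\Phi$ is a supersolution of $-\Delta w=(1+w)^{-\gamma}$. Exhaustion by squares gives a positive solution $\phi_0$ between them. The nonlinearity is decreasing, so the Phragm\'en--Lindel\"of principle gives comparison among solutions that are $o(|z|^2)$. Hence $\phi_0(x,y)=\phi_0(y,x)$, and $\phi_0(x,y+t)\ge\phi_0(x,y)$ for $t>0$. By the strong maximum principle and Hopf's lemma, $\pa_y\phi_0>0$ for $x>0$, $y\ge0$. We extend $\phi_0$ by odd reflections.

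We have $|\phi_0-\Phi|\le1$ and $|\Delta(\phi_0-\Phi)|\le|\Phi|^{-\gamma}$. The estimate at infinity follows from \eqref{newton} and \eqref{kato} with $\ell=\sqrt r$. Near the origin, $G(\phi_0)-\sgn(xy)$ is Lipschitz. The equation $-\Delta w=\sgn(xy)$ has a solution $\frac2\pi xy\log(1/|z|)+|z|^2w_1(\vartheta)$ with $w_1\in W^{2,\infty}$, as in the example of \cite{bach}. So $\na\phi_0=\frac2\pi(y,x)\log(1/|z|)+O(|z|)$. Compactness handles the intermediate range.
\end{proof}

\subsection{The fixed point problem}
In the construction we measure lengths in skin depths, so that Section \ref{sec:sys} applies with $d=1$. We take
\[
E(z)=\eps\chi(z/R),\qquad 0\le\eps\le R^{-\beta},
\]
where $\chi$ is smooth and radial, $0\le\chi\le1$, $\chi=1$ for $|z|\le1$ and $\chi=0$ for $|z|\ge2$. We fix the following powers of $R$:
\[
r_0=R^{\beta/20},\qquad R_1=R^{3/\alpha},\qquad \eta=r_0^{-\alpha/2},\qquad \delta=\eta^{\mu/12},\qquad \theta=\delta^\mu .
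\]
Note that $\eta\le\delta^{12}$, $\delta\le\theta$, $r_0^{-1}\le\eta^2$, and that $\eps^\mu$ and $R^{-1}$ are at most $\eta^{40}$.

Let $X$ be the Banach space of symmetric $C^1$ pairs $v=(\phi-\phi_0,\psi)$ with finite norm
\[
\|v\|_X=\sup\,(|\na(\phi-\phi_0)|+|\na\psi|)/m .
\]
We always assume $\|v\|_X\le c_0/2$. Then $\pa_yf_\pm\sim m$ in $\Sigma$. Moreover $f_\pm(x,x)=-f_\pm(x,-x)=\phi(x,x)$, whose derivative is $2\pa_y\phi\sim m$. Hence, for $s\ne0$, the level set $\{f_\pm=s\}\cap\Sigma$ is a graph over $[x_s,\infty)$ that starts on a diagonal, and $x_sm(x_s)\sim|s|$. For a continuous $w$ invariant under quarter turns, define
\[
T_\pm w=-\int_{x_s}^x\frac{w}{\pa_yf_\pm}\,dx'
\]
by integration along this graph, and extend it so that it changes sign under quarter turns. Using $(x,f_\pm)$ as coordinates, we see that $\{f_\pm,T_\pm w\}=w$ in distributions away from the origin. There is no contribution from the diagonals, where $T_\pm w=0$. We set
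\begin{equation}\label{W}
\tau_\pm=T_\pm E,\qquad J=E+\{\phi,\psi\},\qquad W_\pm=\pm(\psi+\tau_\pm)=\pm T_\pm J .
\end{equation}
The last equality holds because $\{f_\pm,\psi\}=\{\phi,\psi\}$ and $\psi=0$ on the diagonals. From $|\tau_\pm|\lesssim\eps\int_{x_s}^x\mathbf 1_{\{x'\le2R\}}\,dx'/m(x')$ we obtain
\begin{equation}\label{tau}
|\tau_\pm|\lesssim\eps\begin{cases}1+\log_+(rm/|f_\pm|),&r\le1,\\ \min(r,R)+\log_+(1/|f_\pm|),&r\ge1,\end{cases}
\end{equation}
and $\tau_\pm=0$ where $|f_\pm|\ge CR^\lambda$.

For $n\ge R_1^2$ and $0\le t\le1$, let $\zeta=t\,\mathbf 1_{\{1/n<r<n\}}$ and consider
\begin{equation}\label{fp}
\begin{aligned}
-\Delta(\phi-\phi_0)&=\tfrac\zeta2\big(G(f_+)+G(f_-)-2G(\phi_0)+\tau_+-\tau_-\big),\\
(\Delta-1)\psi&=\tfrac\zeta2\big(G(f_+)-G(f_-)+\tau_++\tau_-\big).
\end{aligned}
\end{equation}
Where $\zeta=1$, this is equivalent to
\begin{equation}\label{ansatz}
q_\pm=G(f_\pm)+W_\pm ,
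\end{equation}
which implies \eqref{transport} and hence \eqref{steady}.

We invert the operators in \eqref{fp} by the Newtonian and Bessel potentials and write it as $v=\mathcal T(v,t,\eps)$. The right-hand sides form a symmetric pair, since $\tau_\pm(x,-y)=\tau_\mp(x,y)$. They are supported in a fixed annulus and are bounded in every $L^p$, $p<\infty$, by \eqref{tau}. They converge pointwise off the null sets $\{f_\pm=0\}$ when $(v,t,\eps)$ converges, so they are continuous with values in $L^8$. The gradients of their potentials are uniformly H\"older, are $O(r)=o(m)$ at the origin, and decay at infinity. Thus $\mathcal T$ is continuous and compact in $X$.

Let $J^*(z)=\sup_{|z'-z|<1}|J(z')|$. The quantity
\[
\mathcal J(v,\eps)=\sup_{1\le\rho\le R_1}\rho^{-2\alpha}\int_{r<\rho}J^*\,dz
\]
is continuous in $(v,\eps)$.

\begin{prop}\label{prop:apriori}
Let $R$ be large, $t=1$, and let $v$ be a fixed point with $\|v\|_X\le c_0/2$ and $\mathcal J\le\eta$. Then, uniformly in $n$ and $\eps$,
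\[
\|v\|_X\lesssim\delta^3,\qquad \mathcal J\lessapprox\eta\,\theta^{1/2},\qquad \|\Delta f_\pm\|_{8;z}\lesssim1+\eta m .
\]
\end{prop}

We also need rough bounds that do not involve $\mathcal J$.

\begin{lemma}\label{lem:rough}
Every fixed point with $\|v\|_X\le c_0/2$ satisfies, for $p<\infty$,
\[
|\psi(z)|+\|\tau_\pm\|_{p;z}\lesssim\eps\min(1+r,R),\qquad |\psi|\lesssim\eps\,rm,\qquad \|\psi\|_{\infty,1}+\|\tau_\pm\|_{\infty,1}\lesssim R^2 .
\]
\end{lemma}
\begin{proof}
The bounds for $\tau_\pm$ follow from \eqref{tau} and the restriction on the support, with $f_\pm$ as the variable on each side of $\Gamma_r$. The function $G(s)+\gamma s$ is nondecreasing. Kato's inequality applied to \eqref{fp} therefore gives
\[
(\mu-\Delta)|\psi|\le|\tau_+|+|\tau_-| .
\]
So $|\psi|\le(\mu-\Delta)^{-1}(|\tau_+|+|\tau_-|)$. This operator is an average of the $A_\ell$ and has an exponentially decaying kernel. The first and third bounds follow, and so does the second for $r\gtrsim1$. For small $r$ we use the maximum principle in $\Sigma\cap\{|z|<1\}$, where $\psi=0$ on the diagonals and $\|\tau_\pm\|_{L^2(\Gamma_r)}\lesssim\eps\sqrt r$. By \eqref{green},
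\[
|\psi|\lesssim\eps r^2+\eps\int_0^1r'\min(r/r',r'/r)^2\,dr'\lesssim\eps\,rm .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We move $(t,\eps)$ from $(0,0)$ to $(1,0)$ and then to $(1,R^{-\beta})$. We use the Leray--Schauder degree on the open set of $(v,t,\eps)$ where $\|v\|_X<c_0/2$ and $\mathcal J<\eta$.

When $\eps=0$, a fixed point has $\psi=0$ by Lemma \ref{lem:rough}. Then $\phi=\phi_0$ by the maximum principle in the first quadrant, where both functions are positive and $G$ is decreasing. So $v=0$ and $\mathcal J=0$. When $t=1$, Proposition \ref{prop:apriori} excludes fixed points on the boundary. The degree is one at $(0,0)$, and hence there is a fixed point for $t=1$ and every $\eps\le R^{-\beta}$.

By Lemma \ref{lem:rough}, these solutions are bounded in $W^{2,p}_{loc}$ uniformly in $n$. A subsequence converges weakly in these spaces and strongly in $C^1_{loc}$. The limit obeys the same bounds and solves \eqref{steady} away from the origin. It does so across the origin too, because $\sigma_\pm\na^\perp f_\pm\in L^2_{loc}$.

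The pair $R^{-\lambda}(\phi,\psi)(Rz)$ solves \eqref{steady} in $\mathbb D$ with skin depth $d=1/R$ and constant rate $\eps R^{-2\alpha}$, which ranges over $[0,d^\kappa]$. Property (1) follows from $\pa_y\phi\sim m$ in $\Sigma$. Property (2) follows from Propositions \ref{prop:eq} and \ref{prop:apriori}, since both $\na f_\pm$ and $d\Delta f_\pm$ acquire the factor $R^{-\alpha}$. The norm in (3) equals $R^{-2-2\alpha}\int_{|z|<R}|J|\le\eta d^2$.
\end{proof}

\section{The a priori estimate}\label{sec:est}
This section contains the proof of Proposition \ref{prop:apriori}, in five steps.

\medskip
\noindent\textbf{Step 1: Bounds for $W_\pm$.} We claim that
\begin{equation}\label{Wbound}
\int_{\Gamma_r}|W_\pm|+\|W_\pm\|_{8;z}\lesssim\eta m,\qquad r\ge1 .
\end{equation}
For $r\le2$ and for $r\ge R_1/8$, this holds even for $|\psi|+|\tau_\pm|$, by Lemma \ref{lem:rough} and $m(R_1)=R^3$. In between we use $W_\pm=\pm T_\pm J$. Integrating over the level sets gives $m\int_{\Gamma_r}|W_\pm|\lesssim\int_{r'<r}|J|\le\eta m^2$. Also $|J|\lesssim A_1J^*$. Hence $|J|\lesssim\eta$ for $r\le1$, and $\int_\rho^{2\rho}\sup_{\Gamma_{r'}}|J|\,dr'\lesssim\eta\rho^{2\alpha}$ for $1\le\rho\le R_1/3$. Summing over dyadic $\rho$ along a level set, we find
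\[
|W_\pm|\lesssim\eta\big(m+\log_+(1/|f_\pm|)\big),\qquad 1\le r\le R_1/6 .
\]
This proves \eqref{Wbound}, and with it the last assertion of the proposition.

\medskip
\noindent\textbf{Step 2: Closeness to the equilibrium.} We have
\begin{equation}\label{Gdiff}
\int_{\Gamma_r}|G(f_\pm)-G(\phi)|\lesssim\eps^\mu\min(r,r^\alpha).
\end{equation}
Indeed, $|\psi|\le a:=C\eps rm$ on $\Gamma_r$. For $r\ge1$, we integrate the two terms separately where $|\phi|\le2a$, and bound their difference by $Ca|\phi|^{-1-\gamma}$ elsewhere. The result is $O(a^\mu/m)=O(\eps^\mu m)$. For $r\le1$, the function $G$ is Lipschitz apart from its jump, and the result is $O(ar+a/m)$.

In the first quadrant, $-\Delta(\phi-\phi_0)=\zeta(G(\phi)-G(\phi_0)+S)$, where
\[
S=\tfrac12\sum_\pm\big(G(f_\pm)-G(\phi)+W_\pm\big),\qquad \int_{\Gamma_r}|S|\lesssim\eta\min(r,r^\alpha)
\]
by \eqref{tau}, \eqref{Wbound} and \eqref{Gdiff}. Since $G$ decreases on $(0,\infty)$, we have $-\Delta|\phi-\phi_0|\le|S|$. Then \eqref{green} and $\alpha<1$ give $\int_{\Gamma_r}|\phi-\phi_0|\lesssim\eta r^2m$. The same bound holds for $\psi$.

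We apply \eqref{newton} to $f_\mp-\phi_0$ with $\ell=\eta^{1/4}r$. The first term is $O(\eta^{1/2}m)$. For the second we use
\[
|\Delta(f_\mp-\phi_0)|\le|G(f_\pm)|+|G(\phi_0)|+|\psi+\zeta\tau_\pm| .
\]
The terms with $G$ contribute $O(\eta^{\mu/4}m)$ by \eqref{kato}. The last term contributes $O(\eps r)$ for $r\le2$, by \eqref{tau} and Lemma \ref{lem:rough}. For $r\ge2$ it contributes $O(\eta m\log R)$: we use the $L^8$ bound of Step 1 at distances below one, and the line integrals at the $O(\log r)$ larger dyadic distances. These integrals are $O(\eta m)$, and they are $O(R^2)$ when $r\ge R_1$. We conclude that $\|v\|_X\lesssim\eta^{\mu/4}=\delta^3$.

\medskip
\noindent\textbf{Step 3: Estimates at one scale.} Fix $r_0\le\rho\le2R_1$. In this step and the next we replace $f_\pm$ by $\rho^{-\lambda}f_\pm(\rho z)$ and work in $\Omega=\{1/4<r<4\}$. The functions $q_\pm$, $W_\pm$ and $G(f_\pm)$ acquire the factor $\rho^{1-\alpha}$, the functions $J$ and $Q$ the factor $\rho^{2-2\alpha}$, and $E$ the factor $\rho^{-2\alpha}$. We keep their names. Section \ref{sec:sys} applies with skin depth $b=1/\rho\le\eta^2$, and $J^*$ is now a supremum over disks of radius $b$. We still have $|G(s)|\le|s|^{-\gamma}$. The preceding results give
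\begin{equation}\label{scaled}
\begin{gathered}
|\na(f_\pm-\Phi)|\lesssim\delta^3,\qquad |\psi|+\|E\|_{C^2}\lesssim\eps,\qquad b^2A_b(q_\pm^2)\lesssim\eta^2,\\
\|W_\pm\|_{\infty,1}\lesssim\eta,\qquad \|G(f_+)-G(f_-)\|_{\infty,1}\lesssim\eta^2 .
\end{gathered}
\end{equation}
All estimates below are interior estimates. The norm on the left is taken over an annulus $\{r_1<r<r_2\}$, the norms on the right are taken over a larger annulus compactly contained in $\Omega$, and the constant depends on the gap. By elliptic regularity and \eqref{divcurl}, the norms of $f_\pm$ in $W^{2,8}$ and of $U_\pm$ in $W^{1,4}$ are at most $R^C$. This permits the use of \eqref{logs}.

\begin{lemma}\label{lem:scale}
There is a function $H_1\ge0$ with $\|H_1\|_{L^8}\le R^C$ such that
\begin{equation}\label{H}
H\lessapprox\delta^{-1}+H_1,\qquad \|H_1\|_{\infty,1}\lessapprox\theta .
\end{equation}
Moreover,
\begin{gather}
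\|\na\psi\|_\infty\lessapprox\eta,\qquad \|\na\psi\|_{\infty,1}\lesssim\eta^2,\label{psi}\\
\|J^*\|_1+\|b^2\na J\|_{1,\infty}+\|b\na J\|_1\lessapprox\|Q\|_1+\eta^2,\label{J}\\
\|q_+q_-D\|_1\lesssim\eta^2+\eta\|J^*\|_1 .\label{glimm}
\end{gather}
\end{lemma}
\begin{proof}
We have $|q_\pm|\le\delta^{-1}+|G(f_\pm)|\mathbf 1_{\{|f_\pm|<\delta\}}+|W_\pm|$, which is of the form \eqref{H}. Let $\ell_0$ be a sufficiently high power of $1/R$. The crude Sobolev bounds give
\[
|U_\pm-(\varphi_{\ell_0}*\na^2f_\mp)\na^\perp f_\pm|\le R^C\ell_0^{1/2}\le1 .
\]
The difference $\varphi_{\ell/2}-\varphi_\ell$ is the Laplacian of a smooth function of $z/\ell$ supported in $|z|\le\ell$. Telescoping gives $|U_\pm|\lesssim1+\sum A_\ell q_\pm$, with $O(\log R)$ dyadic radii $\ell$. This proves \eqref{H}.

Since $2\Delta\psi=q_+-q_-$, we have $\|\Delta\psi\|_{\infty,1}\lesssim\eta$. Then \eqref{psi} follows from \eqref{newton} with $\ell=\eta$ and from \eqref{logs}.

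By \eqref{Jeq}, $J$ is the convolution of $(2\pi b^2)^{-1}K_0(|z|/b)$ with the restriction of $Q-\Delta E$ to the larger annulus, plus a solution of the homogeneous equation. Here $K_0$ is the modified Bessel function. The homogeneous part and its gradient are $O(R^Ce^{-c/b})$ in the smaller annulus. The part of the kernel in $|z|<\ell_0$ contributes at most $1/R$ to $J$, and the rest of the kernel is $\lessapprox b^{-2}e^{-|z|/2b}$. This gives the bound for $J^*$. The kernel of $b^2\na J$ is $O(|z|^{-1}e^{-|z|/2b})$, so the other two bounds in \eqref{J} follow from \eqref{logs} and Young's inequality.

We turn to \eqref{glimm}. Because $E\ge0$, \eqref{transport} gives $|D|\le D+4b^2|J|$. By \eqref{scaled},
\[
b^2\int|q_+q_-J|\lesssim\int J^*\,b^2A_b(q_+q_-)\lesssim\eta^2\|J^*\|_1 .
\]
It remains to bound the signed integral of $|q_+q_-|D$ over $\Sigma\cap\{r_1\le x\le r_2\}$. By the area formula it equals
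\[
\iint\ \sum_{z:\,f_+(z)=s_+,\ f_-(z)=s_-}|q_+q_-|(z)\,\sgn D(z)\ ds_+ds_- .
\]
Only pairs with $|s_+-s_-|\le2\sup|\psi|\le C\eps$ contribute. For almost every pair, the two graphs $f_\pm=s_\pm$ cross transversally and finitely often. Their slopes differ by $D/(\pa_yf_+\pa_yf_-)$, so the signs of $D$ at successive crossings alternate. Write $q_\pm(x,s_\pm)$ for the value of $q_\pm$ on its own graph, and let $g(x)=|q_+(x,s_+)q_-(x,s_-)|$. The alternating sum is at most $g(r_2)+\int|g'|\,dx$. Now
\[
\sup_{x,s}\int_{|s'-s|\le C\eps}|q_\pm(x,s')|\,ds'\lesssim\eps^\mu+\eta,\qquad \iint|\pa_xq_\pm(x,s)|\,dx\,ds\le\|J\|_1,
\]
by \eqref{W} and \eqref{ansatz}. So the terms $\int|g'|$ contribute $O(\eta\|J\|_1)$. In $g(r_2)$ we expand $q_\pm=G+W_\pm$. The products containing $G$ contribute $O(\eps^\mu)$, and $W_+W_-$ contributes $O(\eta^2)$.
\end{proof}

\noindent\textbf{Step 4: Linearization of $Q$.} Let $\mathcal E=Q-k_0(W_+-W_-)$ and
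\[
Y=\sum_\pm\|U_\pm-U_0\|_{1,\infty}+\eta^{-1}\|\mathcal E\|_1 .
\]
Let $Y'$ denote $1+Y$ computed on a larger annulus. From \eqref{scaled}, \eqref{J} and \eqref{glimm},
\begin{equation}\label{Yp}
\|U\|_{1,\infty}\lesssim Y',\qquad \|Q\|_1+\|J^*\|_1\lessapprox\eta Y',\qquad \|q_+q_-D\|_1\lessapprox\eta^2Y'.
\end{equation}
Take $\ell=\delta^2$. The components of $U_\pm$ are $\dv(\pa_if_\mp\na^\perp f_\pm)$, and likewise for $U_0$. By \eqref{scaled} and \eqref{U0},
\[
|\varphi_\ell*U_\pm-U_0|\lesssim\delta^3/\ell+\ell\lesssim\delta .
\]
On the other hand, \eqref{newton}, \eqref{divcurl}, \eqref{alg1} and \eqref{H} give
\[
|U_\pm-\varphi_\ell*U_\pm|\lessapprox\delta^{-1}I_\ell|U|+I_\ell\big(|J|+|q_+q_-D|+H_1|U|\big).
\]
We use the operator bound $O(\ell)$ for the first term and \eqref{logs} for the second. With \eqref{Yp}, this yields
\[
\|U_\pm-U_0\|_{1,\infty}\lessapprox\theta Y',\qquad\text{and hence}\qquad \|k-k_0\|_{1,\infty}\lessapprox\theta Y'.
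\]
By \eqref{alg2} and \eqref{ansatz},
\[
|\mathcal E|\lesssim|k-k_0||W_+-W_-|+|U||G(f_+)-G(f_-)|+|q_+q_-D|+H|\na D|+H|U||\na\psi| .
\]
The $L^1$ norm of the first term is $\lessapprox\eta\theta Y'$. Those of the next two are $\lessapprox\eta^2Y'$. For the last two we use \eqref{H}, together with $\na D=2\na E-2b^2\na J$, \eqref{J} and \eqref{psi}:
\[
\|H\na D\|_1\lessapprox\frac\eps\delta+\Big(\frac b\delta+\theta\Big)\eta Y',\qquad \big\|H|U|\na\psi\big\|_1\lessapprox\Big(\frac{\eta^2}\delta+\theta\eta\Big)Y'.
\]
Altogether, $Y\lessapprox\theta Y'$. We know that $Y\le R^C$, and $\theta$ is a fixed negative power of $R$. A number of iterations on nested annuli, depending only on $\alpha$ and $\beta$, therefore gives $Y\lessapprox\theta$ on $\{1/2<r<2\}$. Undoing the scaling, we have proved
\begin{equation}\label{lin}
\int_{\rho/2<r<2\rho}|Q-k_0(W_+-W_-)|\,dz\lessapprox\eta\theta\rho^{2\alpha},\qquad r_0\le\rho\le2R_1 .
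\end{equation}

\medskip
\noindent\textbf{Step 5: Propagation across scales.} Define $\nu>0$ by $R_1^\nu=\theta^{-1/2}$. It does not depend on $R$. In $\Sigma$ let
\[
\Lambda=x^{-2\alpha-\nu}e^{Ly^2/x^2},
\]
and extend $\Lambda$ to be invariant under quarter turns. On the segment $x=1$, $|y|\le1$, the homogeneity of $\Phi$ gives
\[
\Lambda^{-1}\{\Lambda,\Phi\}+2|k_0|=2|k_0|-(2\alpha+\nu)\pa_y\Phi-2L\lambda\,y\Phi .
\]
This is negative at $y=0$ by \eqref{k0}, and $y\Phi>0$ for $y\ne0$. We fix $L$ so large that it is negative on the whole segment. By homogeneity, Step 2 and Proposition \ref{prop:eq},
\[
\{\Lambda,f_\pm\}\le-2|k_0|\Lambda,\qquad r\ge r_0 .
\]
Consider
\[
N(\rho)=\sum_\pm\int_{\Gamma_\rho}\Lambda|W_\pm|\,|df_\pm| .
\]
Along a level set in $\Sigma$, the $x$-derivative of $\Lambda|W_\pm|$ is at most $(\Lambda|J|+|W_\pm|\{\Lambda,f_\pm\})/\pa_yf_\pm$. Level sets enter $\Sigma$ with $W_\pm=0$. Thus, for $r_0\le\rho\le2R_1$,
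\begin{equation}\label{N}
N(\rho)\le N(r_0)+2\int_{r_0<r<\rho}\Lambda\big(|J|-|k_0|(|W_+|+|W_-|)\big)\,dz .
\end{equation}
Let $\ell=(\log R)^2$. By \eqref{Jeq} and the maximum principle on disks of radius $\ell$, $|J|$ is at most the convolution of $|Q-\Delta E|$ with $\frac1{2\pi}K_0(|z|)\mathbf 1_{\{|z|<\ell\}}$, up to an error smaller than any power of $1/R$. This kernel has mass at most one, and $|\na\log\Lambda|\lesssim1/r$. Hence
\[
\int_{r_0<r<\rho}\Lambda|J|\le\Big(1+\frac{C\ell}{r_0}\Big)\int_{r_0-\ell<r<\rho+\ell}\Lambda\big(|k_0|(|W_+|+|W_-|)+|\mathcal E|+|\Delta E|\big)+R^{-1}.
\]
The main term cancels in \eqref{N}. By \eqref{Wbound} we have $\int_{\Gamma_r}\Lambda|k_0W_\pm|\lesssim\eta/r$, so the prefactor and the two extra strips cost $\lessapprox\eta/r_0$. The integral of $\Lambda|\mathcal E|$ is $\lessapprox\eta\theta$ by \eqref{lin}, and that of $\Lambda|\Delta E|$ is $O(\eps)$. Finally, $N(r_0)\lesssim\eps r_0^2$ by Lemma \ref{lem:rough}. It follows that $N(\rho)\lessapprox\eta\theta$, and therefore
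\[
\int_{\Gamma_\rho}|W_\pm|\lessapprox\eta\theta\rho^{\alpha+\nu}\lesssim\eta\theta^{1/2}\rho^\alpha,\qquad r_0\le\rho\le2R_1 .
\]
Combining this with \eqref{lin} and \eqref{J}, we get
\[
\int_{2\rho/3<r<3\rho/2}J^*\,dz\lessapprox\eta\theta^{1/2}\rho^{2\alpha},\qquad 2r_0\le\rho\le R_1 .
\]
For $r\le3r_0$, Lemma \ref{lem:rough} gives $|\psi|\lesssim r_0^{-19}$ and $\|\Delta\psi\|_{8;z}\lesssim1$. So $|\na\psi|\lesssim r_0^{-5}$ there, by \eqref{newton} with radius $r_0^{-10}$. Hence $\int_{r<2r_0}J^*\lesssim r_0^{-2}\le\eta^2$. Summing over dyadic annuli gives $\mathcal J\lessapprox\eta\theta^{1/2}$. This proves Proposition \ref{prop:apriori} and completes the proof of Theorem \ref{thm:main}. \qed

\section{Current-vortex sheets}\label{sec:sheet}
Sonnerup's ideal solution \cite{son} has piecewise constant fields in eight sectors. We show that a suitable asymmetric arrangement of the sectors also makes the inertial terms vanish, including at the origin.

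\begin{thm}
There are piecewise linear functions $\phi,\psi$ on $\R^2$, homogeneous of degree one, that solve \eqref{steady} with $E=\frac12$ for every $d>0$. The fields $u$ and $B$ are bounded, $|B|$ is bounded below, and $\phi$ vanishes on exactly four rays, across which it changes sign. The scalars $\sigma_\pm$ are measures, and $\na f_\pm$ is continuous $|\sigma_\pm|$-almost everywhere, so that $\dv(\sigma_\pm\na^\perp f_\pm)$ is well defined.
\end{thm}
\begin{proof}
Consider the vectors $e_i=(x_i,y_i)$, $i\in\mathbb Z/8$, given by
\[
(0,-1),\ (1,-2),\ (1,-1),\ (1,0),\ (1,1),\ (3,4),\ (\tfrac1{50},\tfrac9{25}),\ (-1,32).
\]
They go once around the origin and satisfy $\det(e_i,e_{i+1})=1$. Also $\sum x_ix_{i+1}>0>\sum y_iy_{i+1}$. After applying $(x,y)\mapsto(ax,y/a)$ with a suitable $a>0$, we have in addition
\begin{equation}\label{balance}
\sum_ie_i\cdot e_{i+1}=0 .
\end{equation}
Let $f_\pm$ be linear between consecutive rays, with $f_+(e_i)=\cos(i\pi/2)$ and $f_-(e_i)=\sin(i\pi/2)$. The map $(f_+,f_-)$ has Jacobian one and is a double cover branched at the origin. This gives the assertions about $\phi=\frac12(f_++f_-)$, and it gives $\{f_\pm,\phi\}=\pm\frac12$. It remains to show that $\dv(\Delta f_\mp\na^\perp f_\pm)=0$.

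The determinant condition implies $e_{i-1}+e_{i+1}=c_ie_i$ for some $c_i\in\R$. Let $i$ be even and $s=f_+(e_i)=\pm1$. On both sides of the $i$-th ray, $f_-=s\det(e_i,z)$, so $\na^\perp f_-=-se_i$. Across the ray, $f_+$ changes from $s\det(e_{i-1},z)$ to $s\det(z,e_{i+1})$. So $\Delta f_+$ has line density $-sc_i|e_i|$ on it. The flux $\Delta f_+\na^\perp f_-$ on this ray therefore has divergence
\[
c_i|e_i|^2\delta_0=e_i\cdot(e_{i-1}+e_{i+1})\,\delta_0,
\]
where $\delta_0$ is the Dirac mass at the origin. The same computation applies to odd $i$ with $(f_-,-f_+)$ in place of $(f_+,f_-)$. In particular, $\Delta f_+$ is carried by the even rays and $\Delta f_-$ by the odd rays. Neither has an atom, because the gradients are bounded. The sums over the even rays and over the odd rays both vanish by \eqref{balance}.
\end{proof}

\end{document}
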